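\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{lmodern}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\res}{\mathbin{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Erd\H{o}s space in a Julia set: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Lipham's theorem that the imaginary-escaping
endpoints of $e^z-1$ form a copy of Erd\H{o}s space $\mathfrak E$. The
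homeomorphism is built one coordinate at a time, and no characterization of
$\mathfrak E$ is used.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Erd\H{o}s space} is the set
$$\mathfrak E=\{x\in\ell^2: x_n\in\mathbb Q\text{ for every }n<\omega\}$$
with the norm topology. It is totally disconnected and has dimension one
\cite{dims}. The usual way to recognize it is through the characterizations of
Dijkstra and van Mill \cite{erd}, and this is how Lipham \cite{lip} found it in
the dynamics of $f(z)=e^z-1$. Here we reach his result by constructing a
homeomorphism directly.

As in \cite{lip}, we start from the standard description of the Julia set,
$$J(f)=\{z\in\mathbb C:\re f^n(z)\geq 0\text{ for every }n<\omega\}.$$
Its components are curves, each running from a finite endpoint to $\infty$
\cite{dev,aa}. The set $E(f)$ of these endpoints was identified with complete
Erd\H{o}s space by Kawamura, Oversteegen and Tymchatyn \cite{kot}. We will prove:

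\begin{theorem}[Lipham \cite{lip}]\label{main}
The space
$$\ddot E(f)=\{z\in E(f):\im f^n(z)\to+\infty\}$$
is homeomorphic to $\mathfrak E$.
\end{theorem}

The proof in \cite{lip}, which is the only earlier one we know of, rests on three
substantial results: the characterization of $\mathfrak E$ by Sierpi\'nski
stratifications and Lelek functions \cite[Theorem 7.12]{erd}, Rempe's conjugacy
theorem \cite[Theorem 9.1]{rem}, and the theorem of Alhabib and Rempe-Gillen on
Lelek subfans \cite[Theorem 3.6]{ar}. We use none of them. The one theorem our
proof quotes is Sierpi\'nski's classical characterization of $\mathbb Q$.

\subsection*{Sketch of proof}
In Section 2, a contraction argument reduces $\ddot E(f)$ to the graph of a
function $\psi$ on the space $X$ of non-negative integer sequences tending to
$\infty$. The value $\psi(s)$ is a sum of positive contributions, one from each
term of $s$. In Section 3 we expand $s$ into digits, each of which records one
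``leading'' term and finitely many small terms, and ranges freely over a copy of
$\mathbb Q$. In Section 4 we replace each digit by a rational number whose square
is nearly the contribution of its leading term. The errors, and the contributions
of the small terms, are uniformly summable. So $\psi$ becomes the squared
$\ell^2$-norm up to a continuous function, and the theorem follows.

Several ideas are borrowed. The model in Section 2 is a variant of Rempe's
\cite[Section 3]{rem}, which follows the straight brush of Aarts and Oversteegen
\cite{aa}, and we compare it with $f$ by the pullback method of
\cite[Section 4]{rem}. The view of $\mathfrak E$ as the graph of the norm goes
back to Roberts \cite{rob}. Matching two graphs by a homeomorphism of their
domains and a continuous correction is the principle behind \cite{erd}, and our
partitions of $\mathbb Q$ are in the spirit of \cite[Proposition 9.1]{erd}. That
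$X$ is homeomorphic to $\mathbb Q^\omega$ also follows from van Engelen's
characterization of the latter \cite{eng}. What we add is a particular
homeomorphism which keeps track of $\psi$.

\section{Topological models of $J(f)$ and $\ddot E(f)$}

We write $\simeq$ for ``is homeomorphic to''. The sets $\mathbb Z$ and
$\omega=\{0,1,\ldots\}$ are discrete, and powers carry the product topology. For
a sequence $s$, let $s\res n=\langle s_0,\ldots,s_{n-1}\rangle$ and
$\sigma s=\langle s_1,s_2,\ldots\rangle$. Let $\Fin$ be the family of finite
subsets of $\omega$, regarded as a subspace of $2^\omega$.

\subsection{Addresses and orbits}
For $a\in\mathbb Z$ define two self-maps of
$\mathbb H=\{z\in\mathbb C:\re z\geq0\}$ by
$$L_a(z)=\Log(1+z)+2a\pi i,\qquad M_a(z)=\log|1+z|+(2a+1)\pi i,$$
where $\Log$ is the principal logarithm. Note that $|L_a-M_a|<3\pi/2<5$.

An \textit{$L$-orbit} with \textit{address} $s$ is a pair
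$\langle s,(z_n)\rangle\in\mathbb Z^\omega\times\mathbb H^\omega$ such that
$z_n=L_{s_n}(z_{n+1})$ for all $n$. Define \textit{$M$-orbits} likewise. The maps
$L_a$ are the inverse branches of $f$ on $\mathbb H$. Thus each $z\in J(f)$ is
the initial point $z_0$ of exactly one $L$-orbit, given by $z_n=f^n(z)$ and
$2\pi i s_n=z_n-\Log(1+z_{n+1})$. These formulas are continuous in $z$, so they
identify $J(f)$ with the space of $L$-orbits. They also give
\begin{equation}\label{addr}
|\im f^n(z)-2\pi s_n|<\pi/2.
\end{equation}

\begin{proposition}\label{shadow}
There is a homeomorphism $\langle s,(w_n)\rangle\mapsto\langle s,(z_n)\rangle$
from the space of $M$-orbits onto the space of $L$-orbits such that
$|z_n-w_n|\leq10$ for all $n$.
\end{proposition}

\begin{proof}
Let $\rho(d)=\int_{-d/2}^{d/2}(1+x^2)^{-1/2}\,dx$. This function is continuous
and increasing, and $\rho(d)<d$ for $d>0$. Hence its iterates $\rho^j(d)$ tend to
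$0$. Also $\rho(10)=2\log(5+\sqrt{26})<5$.

Given distinct $z,w\in\mathbb H$, let $x$ be signed arc length on the line
through them, measured from the point nearest $0$. On the segment $[z,w]$ we have
$|1+\zeta|^2\geq1+|\zeta|^2\geq1+x^2$. Among intervals of a given length, the
integral of $(1+x^2)^{-1/2}$ is largest on the one centered at $0$. So
$$|\Log(1+z)-\Log(1+w)|\leq\int_{[z,w]}\frac{|d\zeta|}{|1+\zeta|}\leq\rho(|z-w|).$$
The same bound therefore holds for $|L_a(z)-L_a(w)|$ and for $|M_a(z)-M_a(w)|$.

For an $M$-orbit $\langle s,(w_n)\rangle$, put $z^m_m=w_m$ and
$z^m_n=L_{s_n}(z^m_{n+1})$ for $n<m$. Then
$$|z^m_n-w_n|\leq\rho(|z^m_{n+1}-w_{n+1}|)+5,$$
so $|z^m_n-w_n|\leq10$ by downward induction on $n$. It follows that
$|z^{m'}_n-z^m_n|\leq\rho^{m-n}(10)$ when $n\leq m\leq m'$. Thus
$z_n=\lim_m z^m_n$ exists, uniformly over all $M$-orbits. The limits form an
$L$-orbit with address $s$, which depends continuously on the $M$-orbit and stays
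within $10$ of it.

Exchanging $L$ and $M$ gives a continuous map in the other direction. Two orbits
of the same kind and address which stay within $20$ of each other stay within
$\rho^j(20)$ for every $j$, and so are equal. Hence the two maps are mutually
inverse.
\end{proof}

\subsection{Model of the endpoints}
For $a\in\mathbb Z$ and $t\geq0$ let
$$g_a(t)=\log|1+t+(2a+1)\pi i|.$$
For a word $u=\langle u_0,\ldots,u_{n-1}\rangle$ put
$g_u=g_{u_0}\circ\cdots\circ g_{u_{n-1}}$, the empty word giving the identity.
Each $g_u$ is an increasing homeomorphism of $[0,\infty)$ onto
$[g_u(0),\infty)$. Define $\psi:\mathbb Z^\omega\to[0,\infty]$ as the increasing
limit
$$\psi(s)=\lim_{n\to\infty}g_{s\res n}(0),$$
and let
$$X=\{s\in\omega^\omega:s_n\to\infty\},\qquad
G=\{\langle s,\psi(s)\rangle:s\in X,\ \psi(s)<\infty\}.$$

\begin{corollary}\label{model}
$\ddot E(f)\simeq\mathbb Z\times\Fin\times G$.
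\end{corollary}

\begin{proof}
The $M$-orbits with address $s$ are the sequences $w_n=t_n+(2s_n+1)\pi i$ with
$t_n\geq0$ and $t_n=g_{s_{n+1}}(t_{n+1})$. One with $t_0=t$ exists exactly when
$t$ is in the range of every $g_{(\sigma s)\res n}$, that is, when
$t\geq\psi(\sigma s)$. In that case $t_n=g_{(\sigma s)\res n}^{-1}(t)$, which is
continuous in $\langle s,t\rangle$. So Proposition \ref{shadow} provides a
homeomorphism
$$H:\{\langle s,t\rangle\in\mathbb Z^\omega\times\mathbb R:t\geq\psi(\sigma s)\}\to J(f)$$
such that $H(s,t)$ has address $s$ and
\begin{equation}\label{real}
|\re H(s,t)-t|\leq10.
\end{equation}
Since $\mathbb Z^\omega$ is totally disconnected, the curves of $J(f)$ are the
images of the rays $\{s\}\times[\psi(\sigma s),\infty)$. By \eqref{addr},
$\ddot E(f)$ is the image of
$$\{\langle s,\psi(\sigma s)\rangle:s_n\to+\infty,\ \psi(\sigma s)<\infty\}.$$
Now put $r_n=\max\{s_{n+1},-1-s_{n+1}\}$. The map
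$s\mapsto\langle s_0,\{n:s_{n+1}<0\},r\rangle$ is a homeomorphism of
$\{s\in\mathbb Z^\omega:s_n\to+\infty\}$ onto $\mathbb Z\times\Fin\times X$, and
$\psi(\sigma s)=\psi(r)$ because $g_a=g_{-1-a}$.
\end{proof}

\section{Representations of $\mathfrak E$ and $X$}

\subsection{Two standard facts}
Sierpi\'nski's theorem \cite{sie} states that every non-empty countable
metrizable space without isolated points is homeomorphic to $\mathbb Q$; see
\cite{cie} for a short proof. It applies to $\Fin$, to $\mathbb Z\times\Fin$, and
to every non-empty open subset of $\mathbb Q$.

Second, $x^j\to x$ in $\ell^2$ if and only if $x^j\to x$ coordinatewise and
$\|x^j\|\to\|x\|$. Indeed, the latter conditions imply weak convergence, and then
$\|x^j-x\|^2=\|x^j\|^2-2\,x^j\cdot x+\|x\|^2\to0$. Consequently
\begin{equation}\label{graph}
\mathfrak E\simeq\{\langle x,\|x\|^2\rangle:x\in\mathbb Q^\omega,\ \|x\|<\infty\}
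\subset\mathbb Q^\omega\times\mathbb R.
\end{equation}

\subsection{Digits}
Let $P=\omega\times\Fin$. Given $s\in X$, erase the first term and all zeros, and
subtract $1$ from the remaining terms. Call the result $R(s)\in X$, and record
what was erased in
$$D(s)=\langle s_0,\{n:s_{n+1}=0\}\rangle\in P.$$
Both $R$ and $D$ are continuous, since each coordinate of the output can be read
from a finite initial segment of $s$. The \textit{digits} of $s$ are
$p_k=D(R^k(s))$, $k<\omega$.

\begin{proposition}\label{digits}
The map $s\mapsto\langle p_0,p_1,\ldots\rangle$ is a homeomorphism of $X$ onto
$P^\omega$.
\end{proposition}

\begin{proof}
The map is continuous, and we construct its inverse. For
$p=\langle a,A\rangle\in P$ and $r\in\omega^\omega$, form $I_p(r)$ as follows:
place zeros at the positions in $A$, fill the other positions with
$r_0+1,r_1+1,\ldots$ in order, and then attach $a$ at the front. This is
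continuous in $\langle p,r\rangle$, and for $r,s\in X$ we have
\begin{equation}\label{inv}
s=I_p(r)\iff D(s)=p\text{ and }R(s)=r.
\end{equation}
The first $n+1$ terms of $I_p(r)$ are determined by $p$ and $r\res n$. So for any
$\mathbf p=\langle p_0,p_1,\ldots\rangle\in P^\omega$, the first $k$ terms of
$I_{p_0}\circ\cdots\circ I_{p_{k-1}}(r)$ do not depend on $r$. As $k$ grows they
spell out a sequence $S(\mathbf p)$, which is continuous in $\mathbf p$ and
satisfies $S(\mathbf p)=I_{p_0}(S(\sigma\mathbf p))$.

Each $I_p$ raises the lower limit of a sequence by $1$. Applying the last
identity $k$ times shows that $S(\mathbf p)$ has lower limit at least $k$. Hence
$S(\mathbf p)\in X$, and its digit sequence is $\mathbf p$ by \eqref{inv}.
Conversely, if $s\in X$ has digit sequence $\mathbf p$, then
\begin{equation}\label{rebuild}
s=I_{p_0}\circ\cdots\circ I_{p_{k-1}}(R^k(s))
\end{equation}
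for all $k$, so $s=S(\mathbf p)$.
\end{proof}

The \textit{leading positions} of $s\in X$ are
$$n_0=0,\qquad n_k=\min\{n>n_{k-1}:s_n\geq k\}\quad(k\geq1).$$
Each $n_k$ is a locally constant function of $s$, and $n_k\geq k$.

\begin{proposition}\label{lead}
The digits and leading positions of $s\in X$ have these properties:
\begin{enumerate}
\item[\textnormal{(a)}] the first component of $p_k$ is $s_{n_k}-k$;
\item[\textnormal{(b)}] the word $s\res n_k$ is a locally constant function of
$\langle p_0,\ldots,p_{k-1}\rangle\in P^k$; and
\item[\textnormal{(c)}] if $n$ is not a leading position, then $s_n<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $k$, the sequence $R^k(s)$ lists in order the numbers $s_n-k$ for
which $n\geq n_k$ and $s_n\geq k$. This gives (a), and shows that $n_k$ is the
first position not erased by $R^k$. By \eqref{rebuild}, the digits
$p_0,\ldots,p_{k-1}$ determine the positions and values of all terms erased by
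$R^k$. So they determine $s\res n_k$. This word is locally constant in $s$, and
(b) follows by Proposition \ref{digits}. For (c), if $n_{k-1}<n<n_k$ then
$s_n<k\leq n$.
\end{proof}

\begin{example}
Let $s=\langle4,0,3,1,0,7,8,9,10,\ldots\rangle$. Then
$R(s)=\langle2,0,6,7,8,\ldots\rangle$ and $R^2(s)=\langle5,6,7,\ldots\rangle$.
The first three digits are $\langle4,\{0,3\}\rangle$, $\langle2,\{0\}\rangle$ and
$\langle5,\varnothing\rangle$, and the first three leading positions are $0$, $2$
and $5$.
\end{example}

\section{Proof of Theorem \ref{main}}

It is enough to show that $G\simeq\mathfrak E$. Corollary \ref{model} and
Sierpi\'nski's theorem then give $\ddot E(f)\simeq\mathbb Q\times\mathfrak E$,
and this is $\mathfrak E$ with its first coordinate split off.

For a word $u\in\omega^n$ and $a\in\omega$ let
$\delta(u,a)=g_u(g_a(0))-g_u(0)$. By telescoping,
\begin{equation}\label{sum}
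\psi(s)=\sum_{n<\omega}\delta(s\res n,s_n)\qquad(s\in X).
\end{equation}
Put $\varepsilon_n=(n+1)2^{1-n}$, so that $\sum\varepsilon_n=8$.

\begin{claim}\label{steps}
For each $u\in\omega^n$, the sequence $0,\delta(u,0),\delta(u,1),\ldots$
increases strictly to $\infty$ in steps of size at most $2^{1-n}$. In particular,
$\delta(u,a)\leq\varepsilon_n$ when $a\leq n$.
\end{claim}

\begin{proof}
The sequence $0,g_0(0),g_1(0),\ldots$ increases strictly to $\infty$. Its first
step is $\log|1+\pi i|<2$, and the others are at most $\log3<2$. Now apply $g_u$,
which is strictly increasing and unbounded. It is also $2^{-n}$-Lipschitz,
because
\[g_a'(t)=\frac{1+t}{(1+t)^2+(2a+1)^2\pi^2}\leq\frac12.\qedhere\]
\end{proof}

\begin{claim}\label{one}
For each $u\in\omega^n$ and $k\leq n$ there is a homeomorphism
$\varphi_{k,u}:P\to\mathbb Q$ such that
$|\varphi_{k,u}(a,A)^2-\delta(u,a+k)|\leq\varepsilon_n$ for all
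$\langle a,A\rangle\in P$.
\end{claim}

\begin{proof}
Put $d_{-1}=0$ and $d_a=\delta(u,a+k)$ for $a\in\omega$. By Claim \ref{steps},
$0<d_a-d_{a-1}\leq\varepsilon_n$ and $d_a\to\infty$. Let $c_0=0$, and for
$a\geq1$ choose an irrational $c_a\in(d_{a-1},d_a)$. The sets
$$C_a=\{q\in\mathbb Q:c_a\leq q^2<c_{a+1}\}\qquad(a\in\omega)$$
are non-empty and open, and they partition $\mathbb Q$. By Sierpi\'nski's theorem
we may let $\varphi_{k,u}$ map each $\{a\}\times\Fin$ homeomorphically onto
$C_a$. The estimate holds since $d_{a-1}\leq q^2\leq d_{a+1}$ for $q\in C_a$.
\end{proof}

Fix these homeomorphisms. For $s\in X$ with digits $p_k$ and leading positions
$n_k$, define
$$\Phi(s)=\langle x_0,x_1,\ldots\rangle,\qquad x_k=\varphi_{k,\,s\res n_k}(p_k).$$

\begin{claim}\label{homeo}
$\Phi$ is a homeomorphism of $X$ onto $\mathbb Q^\omega$.
\end{claim}

\begin{proof}
Identify $X$ with $P^\omega$ by Proposition \ref{digits}. According to
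Proposition \ref{lead}(b), $x_k$ is the image of $p_k$ under a homeomorphism
$P\to\mathbb Q$ which is a locally constant function of $p_0,\ldots,p_{k-1}$. So
$\Phi$ is continuous. For the same reason, given any $x\in\mathbb Q^\omega$ we
can solve uniquely for $p_0,p_1,\ldots$ in turn, and by induction $p_k$ is a
continuous function of $x_0,\ldots,x_k$.
\end{proof}

\begin{claim}\label{norm}
There is a continuous function $\theta:X\to[-8,8]$ such that
$\|\Phi(s)\|^2=\psi(s)+\theta(s)$ for every $s\in X$, infinite values included.
\end{claim}

\begin{proof}
Writing $x=\Phi(s)$, let
$$\theta_n(s)=\begin{cases}
x_k^2-\delta(s\res n,s_n)&\text{if }n=n_k,\\
-\delta(s\res n,s_n)&\text{if $n$ is not a leading position of $s$.}
\end{cases}$$
Only $k\leq n$ can occur, and each $n_k$ is locally constant, so $\theta_n$ is
continuous. Moreover $|\theta_n|\leq\varepsilon_n$. In the first case this
follows from Proposition \ref{lead}(a) and Claim \ref{one}, and in the second
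from Proposition \ref{lead}(c) and Claim \ref{steps}. Therefore
$\theta=\sum\theta_n$ is continuous and $|\theta|\leq8$. Adding this series to
\eqref{sum} term by term leaves $\sum x_k^2$.
\end{proof}

By Claims \ref{homeo} and \ref{norm}, the map
$$\langle s,t\rangle\mapsto\langle\Phi(s),t+\theta(s)\rangle$$
is a homeomorphism of $X\times\mathbb R$ onto $\mathbb Q^\omega\times\mathbb R$
which carries $G$ onto the graph in \eqref{graph}. Hence $G\simeq\mathfrak E$,
and Theorem \ref{main} is proved.\qed

\section{The point at infinity}

We have obtained a homeomorphism
$h:\mathbb Z\times\Fin\times\mathfrak E\to\ddot E(f)$ which, by \eqref{real} and
Claim \ref{norm}, satisfies
\begin{equation}\label{bound}
\bigl|\re h(a,A,x)-\|x\|^2\bigr|\leq18.
\end{equation}
This reduces the second theorem of \cite{lip}, proved there with Lelek fans, to
Erd\H{o}s's result that every non-empty clopen subset of $\mathfrak E$ is
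unbounded in norm \cite{dims}.

\begin{theorem}[{\cite[Theorem 5.1]{lip}}]
The subset $\ddot E(f)\cup\{\infty\}$ of the Riemann sphere is connected.
\end{theorem}

\begin{proof}
Otherwise it has a non-empty clopen subset $U$ which omits $\infty$, and $U$ is
bounded in $\mathbb C$. Choose $a$ and $A$ so that
$\{x\in\mathfrak E:h(a,A,x)\in U\}$ is non-empty. This set is clopen in
$\mathfrak E$, and it is bounded by \eqref{bound}, a contradiction.
\end{proof}

\end{document}
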